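\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Two-dimensional nonlinear Schr\"odinger equation with current-like
nonlinearity: constraint, complete set of conserved quantities, applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(2+1)$-dimensional nonlinear Schr\"odinger (NLS) equation of Kundu and
Mukherjee has a Lax pair and infinitely many charges under a differential
constraint, and is widely regarded as integrable without it. For doubly periodic
fields we find all conserved quantities of the unconstrained equation, local or
nonlocal, that are analytic or formal power series in the field. They are the
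functions of exactly three charges. The equation is therefore not integrable, and
the constraint cannot be removed. The classification covers a three-parameter
family of current-like nonlinearities. With the constraint, fields decaying along
$y$ obey the 1D NLS and complex mKdV equations.
\end{abstract}

\noindent PACS: 02.30.Ik, 02.30.Jr, 05.45.Yv

\smallskip
\noindent{\bf keywords}: 2D NLS equation, Kundu--Mukherjee--Naskar equation,
conserved quantities, four-wave resonance, nonintegrability

\smallskip
\noindent Short title: {\it Conserved quantities of 2D NLS}

\section{Introduction}

The 1D NLS equation is a basic model in optics, plasma physics and water waves,
and it comes with a Lax pair and infinitely many conserved charges \cite{ZSh}. Its
classical integrable relatives in two space dimensions are the Davey--Stewartson
system \cite{DS} and the equation of Zakharov \cite{Zak}, which Strachan placed in
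a hierarchy \cite{Str}. Both contain a potential that depends nonlocally on the
field. Kundu and Mukherjee \cite{KM} proposed to avoid such a potential by putting
a current in place of the intensity:
\begin{equation}\label{kmn}
iq_t+q_{xy}+2iq(qq_x^*-q^*q_x)=0 .
\end{equation}
They presented a Lax pair, an infinite series of charges, and one- and two-soliton
solutions. Their Lax pair produces (\ref{kmn}) only in combination with
differential constraints. They reduced the number of constraints from two to one,
and then treated (\ref{kmn}) as an integrable equation in its own right.

Under the name Kundu--Mukherjee--Naskar (KMN) equation, (\ref{kmn}) has been used
for ocean rogue waves \cite{KMN} and ion acoustic waves \cite{MJK}. Rational
solutions have been built by Darboux transformations \cite{QZH,Wen}, and periodic
and curved waves by direct methods \cite{SMSM,Muk}. Some conservation laws have
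been obtained from symmetries \cite{SSIYM}. This literature describes the equation
as integrable. To our knowledge it has not been determined which conserved
quantities (\ref{kmn}) has once the constraint is dropped.

Two earlier lines of work bear on this question. Fields that depend on $t$ and on
one oblique space direction obey the 1D chiral NLS equation
\cite{AGJPS,Jac}, which is not believed to be integrable. The three charges used
below are the planar analogues of its number, energy and momentum, and our claim
concerns their completeness. Secondly, Zakharov and Schulman \cite{ZS1,ZS2}, in
the spirit of Poincar\'e, showed that wave resonances obstruct additional
integrals of Hamiltonian wave equations. Recent uses of their test are
\cite{DU,SY}. The test concerns integrals with a quadratic leading term and
sufficiently regular Fourier kernels. We borrow from it the passage to resonant
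interactions. A complete classification, however, must allow a leading term of any
degree, with arbitrary coefficients on the Fourier lattice. We handle these by
studying the dimension of the algebraic set on which the coefficients are
supported.

The result is that, for doubly periodic fields, every conserved quantity of
(\ref{kmn}) analytic at $q=0$ is a function of the three integrals
\[
\iint|q|^2,\qquad \iint|q_x|^2,\qquad \iint\big(\im(q^*q_y)+|q|^4\big).
\]
Locality, translation invariance and phase invariance are not assumed. Thus the
integrability found in \cite{KM} belongs to the constrained system only.

Sec.~2 recalls the constrained system and solves its constraint. Sec.~3 states the
main theorem for a family of current-like nonlinearities and reduces it to a
resonance equation, which is solved in Sec.~4. Sec.~5 applies the theorem to local
conservation laws, Lax pairs and corrected physical models. Concluding remarks and
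an appendix with three auxiliary facts follow.

\section{Brief account of the constrained 2D NLS system}

Put $n=|q|^2$, $J_1=\im(q^*q_x)$ and $J_2=\im(q^*q_y)$, so that (\ref{kmn}) reads
$q_t=iq_{xy}+4iJ_1q$. The constraint retained in \cite{KM} is
\begin{equation}\label{con}
K\equiv iq_{xxy}+q_{yy}+2i|q|^2q_y-2q(qq^*_{xx}-q^*q_{xx})=0 .
\end{equation}
The charges given there are integrals along $y$, beginning with
\begin{equation}\label{KMcharges}
\begin{gathered}
C_1=-2\int J_1\,dy,\qquad C_2=\int(|q_x|^2+J_2+n^2)\,dy,\\
C_3=\int(q_y^*q_x+q_x^*q_y)\,dy .
\end{gathered}
\end{equation}
The constraint eliminated in \cite{KM} is the 1D NLS equation $E=0$, where
$E=iq_y-q_{xx}-2|q|^2q$. For the decaying fields appropriate to
(\ref{KMcharges}), it turns out to be still in force.

\begin{proposition}\label{p1}
Let $q$ be smooth, and at each time let $q,q_y,q_{xx}$ be square integrable in $y$
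for almost every $x$. Then (\ref{kmn}) and (\ref{con}) together are equivalent to
\begin{equation}\label{akns}
iq_y=q_{xx}+2|q|^2q,\qquad q_t=q_{xxx}+6|q|^2q_x .
\end{equation}
No smooth solution of (\ref{con}) other than zero belongs to $H^2(\mathbb R^2)$.
\end{proposition}

\begin{proof}
We have $\im(q^*E)=\frac12n_y-J_{1x}$, and substitution gives the identity
\[
iK=E_y+4q\,\im(q^*E).
\]
Hence $K=0$ implies $|E_y|\le4n|E|$, and so
$|E(y)|\ge|E(y_0)|\exp(-4\int n\,dy)$ on each line $x={\rm const}$. On almost every
such line $q$ is bounded and $E$ is square integrable. This forces $E=0$ there,
and everywhere by continuity. Conversely, $E=0$ gives $K=0$. When $E=0$,
\[
iq_{xy}+4iJ_1q=q_{xxx}+2(nq)_x+2q(q^*q_x-qq_x^*)=q_{xxx}+6nq_x ,
\]
which proves the equivalence. If $q\in H^2(\mathbb R^2)$ solves (\ref{con}), the
same argument gives $E=0$, so $n_y=2J_{1x}$ with $n,J_1\in L^1(\mathbb R^2)$. Then
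$\int n\,dx$ is independent of $y$ and integrable in $y$, so it vanishes.
\end{proof}

That (\ref{akns}) implies (\ref{kmn}) is implicit in \cite{KM,QZH}. The converse
shows that the decaying solutions of the Lax system are those of two flows of the
1D NLS hierarchy. It also shows that the system has none of the dromions on zero
background sought in \cite{KM}. We now drop the constraint.

\section{Conserved quantities of the unconstrained equation}

We consider the family
\begin{equation}\label{fam}
iq_t+q_{xy}+4\cJ q=0,\qquad \cJ=\alpha J_1+\beta J_2+\gamma n ,
\end{equation}
with real constants and $(\alpha,\beta)\neq(0,0)$. Exchanging $x$ and $y$ if
necessary, we assume $\alpha\ne0$. The KMN equation is the case
$(\alpha,\beta,\gamma)=(1,0,0)$. Fields have period $2\pi$ in $x$ and $y$, and
$\langle\cdot\rangle$ is the mean over the torus. Other periods are reduced to
these by rescaling $x,y,t$, which only changes the constants.

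\subsection{Three charges}

Let $\partial=\alpha\partial_x+\beta\partial_y$ and define
\begin{equation}\label{NHP}
N=\langle n\rangle,\qquad H=\langle|\partial q+i\gamma q|^2\rangle,\qquad
P=\langle J_2+\alpha n^2\rangle .
\end{equation}
The continuity equation $n_t+J_{2x}+J_{1y}=0$ gives $\dot N=0$. The field
$w=\partial q+i\gamma q$ satisfies $\im(q^*w)=\cJ$ and
$w_t=iw_{xy}+4i\cJ w+4i(\partial\cJ)q$. Hence
$\dot H=8\langle\cJ\,\partial\cJ\rangle=0$.

Next, $n(J_{2x}-J_{1y})=\frac12\im\big((q^2)_x^*(q^2)_y\big)$ is a Jacobian and
has zero mean. The continuity equation therefore gives
$\frac{d}{dt}\langle n^2\rangle=-4\langle nJ_{1y}\rangle$. Also
$\frac{d}{dt}\langle J_2\rangle=4\langle n\cJ_y\rangle$, which equals
$4\alpha\langle nJ_{1y}\rangle$ if $\beta=0$. So $P$ is conserved in that case. We
write
\[
\bC=(N,H,P)\quad\text{if }\beta=0,\qquad \bC=(N,H)\quad\text{if }\beta\ne0 .
\]

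\subsection{Completeness of the charges}

Expand $q=\sum q_ke^{i(\xi x+\eta y)}$ over $k=(\xi,\eta)\in\mathbb Z^2$. Put
$L(k)=\alpha\xi+\beta\eta+\gamma$, let $L'$ be the linear part of $L$, and write
$L_j=L(k_j)$. Equation (\ref{fam}) becomes
\begin{equation}\label{four}
\dot q_k=-i\xi\eta\,q_k+i\sum_{k_1+k_2-k_3=k}(L_1+L_2+2L_3)\,q_{k_1}q_{k_2}q^*_{k_3}.
\end{equation}
The quadratic parts $\bC_2$ of the charges are $\sum f(k)|q_k|^2$ with $f=1$,
$f=L^2$ and, if $\beta=0$, $f=\eta$.

A {\it formal series} $I=\sum_dI_d$ is an arbitrary complex combination of
monomials in the $q_k,q_k^*$, with $I_d$ its part of degree $d$. Even $I_d$ may
contain infinitely many monomials. The derivative $\dot I$ along (\ref{four}) is
well defined, since each monomial receives finitely many contributions. A
functional smooth near $0$ in a Sobolev space $H^s(\mathbb T^2)$ has such a series
as its Taylor expansion. For a functional, $\dot I$ means $dI(q)[q_t]$ with $q_t$
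taken from (\ref{fam}), and we need it only at trigonometric polynomials $q$.

\begin{theorem}
Let $I\neq0$ be a formal series with $\dot I=\mu I$ for some $\mu\in\mathbb C$.
Then $\mu=0$ and $I=\Phi(\bC)$ for a formal power series $\Phi$. If $I$ is a real
analytic functional near $0$ in $H^s(\mathbb T^2)$, $s\ge1$, then $\Phi$ converges
and $I=\Phi(\bC)$ near $q=0$.
\end{theorem}

Every $\Phi(\bC)$ is conserved, and the charges are independent (Appendix II), so
the description is exact. The constant $\mu$ is included for use in Sec.~5.2.

\subsection{The resonance equation}

For $k\in\mathbb C^2$ put $[k]=(1,\xi,\eta,\xi\eta)\in\mathbb C^4$. Let $\Sigma$ be
the union of the two {\it sheets} $\{\epsilon[k]\}$, $\epsilon=\pm1$. Its integer
points label the variables: $z_{[k]}=q_k$ and $z_{-[k]}=q_k^*$. Three points of
$\Sigma$ have a sum $\epsilon[k]\in\Sigma$ exactly when they are, in some order,
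\begin{equation}\label{triple}
\epsilon[k+u],\qquad\epsilon[k+v],\qquad-\epsilon[k+u+v],\qquad(u,v)\in\Gamma ,
\end{equation}
where $\Gamma=\{u_1v_2+u_2v_1=0\}$. These are the resonant interactions in
(\ref{four}). Their coefficient is
\begin{equation}\label{T}
T=\epsilon\big(L(k+u)+L(k+v)+2L(k+u+v)\big)=\epsilon\big(4L(k)+3L'(u+v)\big).
\end{equation}
For every $k$ this is a nonzero polynomial on $\Gamma$.

Let $I_d$ be the lowest nonzero part of $I$, and suppose $d\ge1$. Write the vector
field (\ref{four}) as $X_1+X_3$, linear plus cubic. Degrees $d$ and $d+2$ of
$\dot I=\mu I$ give
\[
X_1I_d=\mu I_d,\qquad (X_1-\mu)I_{d+2}+X_3I_d=0 .
\]
Monomials are eigenvectors of $X_1$, and the resonant terms of $X_3$ are those
that preserve the eigenvalue. Keeping the monomials with eigenvalue $\mu$ in the
second equation, we find that the resonant part of $X_3$ annihilates $I_d$.

Introduce the symmetric function
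$c(\kappa_1,\dots,\kappa_d)=\partial_{z_{\kappa_1}}\cdots\partial_{z_{\kappa_d}}I_d$
on the integer points of $\Sigma^d$. Differentiating the last statement $d+2$
times gives
\begin{equation}\label{res}
\sum_{\tau}T(\kappa_\tau)\;c\Big(\sum_{j\in\tau}\kappa_j,\ (\kappa_j)_{j\notin\tau}\Big)=0
\end{equation}
at every integer point of $\Sigma^{d+2}$. Here $\tau$ runs over the three-element
sets of indices whose entries have their sum in $\Sigma$.

\section{Solution of the resonance equation}

In this section varieties are closed complex algebraic sets, and the words open,
closed and dense refer to the Zariski topology. The quadric $\Gamma$ is
irreducible of dimension $3$. Its integer points are dense, as the parametrization
$u=s(e_1,e_2)$, $v=\theta(e_1,-e_2)$ shows.

Let $c\ne0$ solve (\ref{res}). Let $S$ be its support, $\bar S$ the closure of $S$
in $\Sigma^d$, and $D=\dim\bar S$. The irreducible components of $\bar S$ of
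dimension $D$ are called {\it leading}. For each of them, $Z$ say, $S\cap Z$ is
dense in $Z$. We shall show that leading components consist of pairs
$|q_k|^2$, and then compute $c$ on them.

\subsection{Splitting of modes}

Let $Y\subset\Sigma^m$ be irreducible. We call its $m$ entries {\it slots}, and use
the same letter for a slot and its value. Each slot stays on one sheet. Since $c$
is symmetric, the order of the slots is ignored. To {\it split} a slot is to replace
its value $\epsilon[k]$ by the three values (\ref{triple}), with $(u,v)$ running
over $\Gamma$. The result is an irreducible variety isomorphic to $Y\times\Gamma$,
and the isomorphism preserves integer points.

A triple $\tau$ of slots of an irreducible variety $W$ is {\it free} if $W$ arises
by a splitting that creates $\tau$. The variety that was split is denoted by
$W/\tau$. Equivalently, the sum over $\tau$ lies in $\Sigma$, and one stays in $W$
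on replacing these three values by any others with the same signs and the same
sum. In particular, disjoint free triples can be contracted in either order. We use
three elementary facts.
\begin{itemize}
\item[(a)] A slot of a free triple can be moved over its whole sheet while all
slots outside the triple stay fixed.
\item[(b)] A slot of a free triple is not identically opposite to any other slot.
\item[(c)] If translation by $\delta\in\mathbb C^4$ maps a sheet into $\Sigma$, then
$\delta=0$.
\end{itemize}
Facts (a) and (b) follow from (\ref{triple}). For (c), a sheet consists of the
points $(\epsilon,r,s,\epsilon rs)$. The identity
$\epsilon rs+\delta_3=(\epsilon+\delta_0)(r+\delta_1)(s+\delta_2)$ in $r,s$ forces
$\delta=0$.

Let $\Delta=\{([k],-[k])\}$ be the variety of opposite pairs.

\begin{lemma}\label{l1}
Let $\sigma\neq\tau$ be free triples of $W$ that intersect, and let $p$ be the slot
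of $W/\sigma$ that is split into $\sigma$. Then $\tau$ consists of two slots of
$\sigma$ and one further slot $o$, and $W/\sigma=\Delta\times Y'$ with $\Delta$
occupying the slots $p,o$.
\end{lemma}

\begin{proof}
Write $\sigma=\{a,a',a''\}$. Suppose $\tau=\{a,o,o'\}$ meets $\sigma$ in $a$ only.
Moving $a$ by (a) and using (c), we get $o+o'=0$, contrary to (b). So
$\tau=\{a,a',o\}$, and its sum is $(p+o)-a''$. Moving $a''$ with $p$ and $o$ fixed
gives $p+o=0$ by (c). By (a) applied to $\tau$, the slot $o$ moves over its sheet
independently of all slots outside $\sigma\cup\tau$. This is the product structure.
\end{proof}

Call a triple $\tau$ of $W$ {\it active} if it is free and $W/\tau$ is a leading
component.

\begin{lemma}\label{l2}
Let $W$ arise from a leading component $Z$ by splitting a slot into $\sigma$. At
the integer points of a nonempty open set $W^\circ\subset W$, only active triples
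contribute to (\ref{res}). There is an active triple other than $\sigma$.
\end{lemma}

\begin{proof}
For a triple $\tau$, let $W_\tau$ be the closed set of points of $W$ at which the
sum over $\tau$ lies in $\Sigma$ and the contracted point lies in $\bar S$. Outside
$W_\tau$ the triple does not contribute.

Suppose $W_\tau=W$, and let $Z'\subset\bar S$ be the closure of the contracted
points. It is irreducible, and $W$ lies in the variety obtained by splitting $Z'$.
That variety is irreducible of dimension $\dim Z'+3\le D+3=\dim W$. It therefore
equals $W$, and $\dim Z'=D$. So $\tau$ is active. We obtain $W^\circ$ by removing
the sets $W_\tau$ that are proper.

The integer points above $S\cap Z$ are dense in $W\cong Z\times\Gamma$. One of them
lies in $W^\circ$ and has $T(\kappa_\sigma)\ne0$. There the term of $\sigma$ in
(\ref{res}) is nonzero, so another term must be present.
\end{proof}

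\subsection{Pairing of modes}

\begin{proposition}\label{p2}
If $c\ne0$ solves (\ref{res}), then $d=2m$ is even and every leading component is
$\Delta^m$, up to the order of the slots.
\end{proposition}

\begin{proof}
A {\it chain} of length $\ell$ in $Z$ is a sequence $Y_0,\dots,Y_\ell=Z$ in which
$Y_j$ arises from $Y_{j-1}$ by splitting a slot $p_{j-1}$ into
$\sigma_j=\{p_j,a_j,b_j\}$. Thus each splitting after the first acts on a slot
created by the preceding one. As $2\ell<d$, there is a greatest length $\ell$ of a
chain in a leading component. Steps 1 and 2 show that $\ell\ge1$ is impossible.

\smallskip
{\it Step 1: a longest chain is a closed-off path.}
Suppose $\ell\ge1$, and take a chain of this length in a leading component $Z$.
Split $p_\ell$ to obtain $W=Y_{\ell+1}$, choosing $p_{\ell+1}$ with the same sign
as $p_\ell$. Let $\tau\ne\sigma_{\ell+1}$ be any active triple of $W$. One exists
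by Lemma \ref{l2}.

If $\tau$ met none of the $\sigma_j$, the leading component $W/\tau$ would have a
chain of length $\ell+1$. So let $j$ be the largest index for which $\tau$ meets
$\sigma_j$. Then $\tau$ is free in $Y_j$. It differs from $\sigma_j$, because for
$j\le\ell$ the slot $p_j$ is no longer present in $W$. By Lemma \ref{l1},
$p_{j-1}$ is identically opposite to a slot $o$ of $Y_{j-1}$. For $j\ge2$ this
contradicts (b), since $p_{j-1}\in\sigma_{j-1}$. Hence $j=1$, and
\[
Y_0=\Delta\times Y',\qquad o=-p_0,\qquad \tau=\{o,a_1,b_1\}.
\]
The product structure determines $o$. So $W$ has exactly two active triples,
$\sigma_{\ell+1}$ and $\tau$.

Thus $Z$ is the product of $Y'$ with a variety of {\it paths}, whose slots are
\[
-p_0,\ a_1,b_1,\ \dots,\ a_\ell,b_\ell,\ p_\ell,\qquad p_{j-1}=p_j+a_j+b_j .
\]
The sum over $\tau$ is $-p_1$. Hence the leading component $W/\tau$ is the product
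of $Y'$ with the paths from $p_1$ to $p_{\ell+1}$, and it again has a chain of
length $\ell$. Repeating this shift $\ell$ times, we may assume that all the $p_j$
have the same sign $\epsilon$.

\smallskip
{\it Step 2: such a path cannot occur.}
By (\ref{triple}) we can write
\[
p_j=\epsilon[k_j],\qquad a_j=\epsilon[k_{j-1}+v_j],\qquad b_j=-\epsilon[k_j+v_j],
\]
with $(k_j-k_{j-1},v_j)\in\Gamma$. Call $w_j=(k_{j-1},k_j,v_j)$ the $j$-th link. By
(\ref{T}), the triples $\{p_j,a_j,b_j\}$ and $\{-p_{j-1},a_j,b_j\}$ have
coefficients $\epsilon A_j$ and $-\epsilon B_j$, where
\begin{equation}\label{AB}
\begin{aligned}
A_j&=L(k_{j-1})+3L(k_j)+3L'(v_j),\\
B_j&=3L(k_{j-1})+L(k_j)+3L'(v_j).
\end{aligned}
\end{equation}
We suppress the point of $Y'$, which stays fixed. At integer points of $W^\circ$,
equation (\ref{res}) has two terms:
\begin{equation}\label{shift}
A_{\ell+1}\,c(w_1,\dots,w_\ell)=B_1\,c(w_2,\dots,w_{\ell+1}).
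\end{equation}

Now consider paths with $2\ell+1$ links, together with a point of $Y'$. They form
an irreducible variety $\Omega\cong Z\times\Gamma^{\ell+1}$. Each of the $\ell+1$
windows of $\ell+1$ consecutive links maps $\Omega$ onto $W$. Hence there is a
nonempty open set $\Omega^\circ$ on which all windows lie in $W^\circ$, all $A_j$
and $B_j$ are nonzero, and
\begin{equation}\label{gen}
L'(v_{\ell+1})\,L'(k_{\ell+1}-k_\ell)\ne0 .
\end{equation}
At its integer points, applying (\ref{shift}) to each window gives
\begin{equation}\label{long}
c(w_1,\dots,w_\ell)\prod_{j=\ell+1}^{2\ell+1}A_j
=c(w_{\ell+2},\dots,w_{2\ell+1})\prod_{j=1}^{\ell+1}B_j .
\end{equation}

Doubling $v_{\ell+1}$ is an automorphism of $\Omega$ that sends integer points to
integer points. The integer points with $c(w_1,\dots,w_\ell)\ne0$ are dense in
$\Omega$. We can therefore choose one that lies in $\Omega^\circ$ together with its
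image. In (\ref{long}) the vector $v_{\ell+1}$ occurs only in $A_{\ell+1}$ and
$B_{\ell+1}$. So the ratio $A_{\ell+1}/B_{\ell+1}$ is unchanged by the doubling. By
(\ref{AB}) this means $L'(v_{\ell+1})L'(k_{\ell+1}-k_\ell)=0$, which contradicts
(\ref{gen}).

\smallskip
{\it Step 3: conclusion.}
We have shown that $\ell=0$, so no leading component $Z$ has a free triple. Split
any slot $p$ of $Z$ into $\sigma$. The second active triple supplied by Lemma
\ref{l2} must meet $\sigma$, since otherwise it would be free in $Z$. By Lemma
\ref{l1}, $p$ belongs to a factor $\Delta$ of $Z$. This holds for every slot, so
$Z=\Delta^m$.
\end{proof}

\subsection{Coefficients of the paired modes}

Define the symmetric function
$g(k^1,\dots,k^m)=c([k^1],-[k^1],\dots,[k^m],-[k^m])$. We display only its first
argument. Splitting one slot of $\Delta^m$ gives $W=R\times\Delta^{m-1}$, where $R$
is the variety of quadruples with $[k_1]+[k_2]=[k_3]+[k_4]$. All four triples of
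the quadruple are active, and by (b) there are no others. Hence at the integer
points of $W^\circ$ equation (\ref{res}) reads
\begin{equation}\label{coll}
\begin{split}
&(L_1+3L_2)g(k_1)+(3L_1+L_2)g(k_2)\\
&\qquad=(L_3+3L_4)g(k_3)+(3L_3+L_4)g(k_4).
\end{split}
\end{equation}
This takes the place of the Zakharov--Schulman relation. It is known only outside
an unspecified closed set, and $g$ is an arbitrary lattice function. We first show
that $g$ is generically a polynomial.

For a direction $e=(e_1,e_2)$ put $\tilde e=(e_1,-e_2)$. The quadruples with
$k_1-k_4$ parallel to $e$ and $k_2-k_4$ parallel to $\tilde e$ form an irreducible
hypersurface $R_e\subset R$. Different directions give different hypersurfaces.
Hence $R_e\times\Delta^{m-1}$ meets $W^\circ$ for all but finitely many directions.
For large $M$ this holds for both vectors of the basis $e=(1,M)$, $e'=(1,M+1)$ of
$\mathbb Z^2$, and $L'$ is nonzero on $e,e',\tilde e,\tilde e'$.

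Parametrize $R_e$ by
\[
k_4=re'+se,\quad k_1=re'+s'e,\quad k_2=k_4+v,\quad k_3=k_1+v,\quad v=\theta\tilde e .
\]
Put $f_s=g(k_4)$, $h_s=g(k_4)-g(k_2)$, $\lambda_s=L(k_4)$ and $\nu=L'(v)$. Then
(\ref{coll}) becomes
\begin{equation}\label{line}
(3\lambda_{s'}+\lambda_s+\nu)h_s+2\nu f_s=(3\lambda_s+\lambda_{s'}+\nu)h_{s'}+2\nu f_{s'} .
\end{equation}
It holds at integer arguments wherever a certain nonzero polynomial
$Q(r,s,s',\theta,k^2,\dots,k^m)$ does not vanish. Fix $\theta\ne0$ and two different
values of $s'$ for which $Q$ remains a nonzero polynomial in the other variables.
For each of them the right side of (\ref{line}) is affine in $s$. Subtracting the
two equations shows that $h_s$ is affine in $s$. Either equation then shows that
$f_s$ has degree at most two in $s$. Both statements hold at all $s$ where the two
specializations of $Q$ are nonzero.

The same argument applies to $e'$ and to each argument of $g$. By Appendix I, $g$
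agrees with a polynomial $\tilde g$ outside a proper closed set. By density
$\tilde g$ is symmetric and satisfies (\ref{coll}) on all of
$R\times\Delta^{m-1}$. Applying (\ref{line}) to $\tilde g$ in every direction with
$L'(e)L'(\tilde e)\ne0$ shows that it has total degree at most two in its first
argument.

Finally take $k_3=k_4=k$ and $k_{1,2}=k\pm h(1,0)$ or $k\pm h(0,1)$. These
quadruples belong to $R$. The terms of order $h^2$ in (\ref{coll}) give
\[
L\tilde g_{\xi\xi}=\alpha\tilde g_\xi,\qquad L\tilde g_{\eta\eta}=\beta\tilde g_\eta .
\]
Since $\tilde g_{\xi\xi}$ is independent of $k$, the first equation gives
$\tilde g=G L^2+F(\eta)$ with $G$ independent of $k$. The second becomes
$LF''=\beta F'$. As $L$ depends on $\xi$, this means $F''=0$ and $\beta F'=0$. So in
each argument $\tilde g$ belongs to
\[
\mathcal V=\operatorname{span}(1,L^2,\eta)\ \ \text{if }\beta=0,\qquad
\mathcal V=\operatorname{span}(1,L^2)\ \ \text{if }\beta\ne0 .
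\]

\subsection{Completion of the proof}

For $f_1,\dots,f_m\in\mathcal V$, the product $\prod_i\sum_kf_i(k)|q_k|^2$ has
$g=\sum_\pi\prod_if_i(k^{\pi(i)})$ at distinct $k^1,\dots,k^m$, where $\pi$ runs
over permutations. These functions span the symmetric part of
$\mathcal V^{\otimes m}$. Hence there is a homogeneous polynomial $\Phi_m$ of degree
$m$ such that the coefficients of $I_d-\Phi_m(\bC_2)$ vanish on a nonempty open
part of $\Delta^m$.

This difference solves (\ref{res}), because $\Phi_m(\bC_2)$ is the lowest part of
the conserved quantity $\Phi_m(\bC)$. If it were nonzero, Proposition \ref{p2} would
make its support dense in $\Delta^m$. Therefore
\begin{equation}\label{lead}
I_d=\Phi_m(\bC_2),
\end{equation}
which is also trivially true for $d=0$. Then $X_1I_d=0$, so $\mu=0$. The series
$I-\Phi_m(\bC)$ is conserved and starts in a higher degree. Repeating the argument
gives $I=\Phi(\bC)$ as formal series. The analytic statement follows in Appendix
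II, and the theorem is proved.

\section{Applications of the classification}

We use the following fact from Appendix III. The values of $\bC$ on arbitrarily
small smooth fields supported in any given disc contain an open set. Below, a
{\it local expression} is a function of finitely many space derivatives of $q$ and
$q^*$, analytic at zero and without explicit dependence on $x,y,t$.

\subsection{Local conservation laws}

Suppose $\rho_t+F_x+G_y=0$ holds by virtue of (\ref{fam}), where $\rho,F,G$ are
local expressions and $\rho(0)=0$. Such an identity does not depend on boundary
conditions, so we may test it on the torus. The theorem gives
$\langle\rho\rangle=\Phi(\bC)$.

Both $\langle\rho\rangle$ and $\bC$ are additive on fields with disjoint supports.
Hence $\Phi(a+b)=\Phi(a)+\Phi(b)$ for $a$ and $b$ in open sets. The Hessian of
$\Phi$ thus vanishes on an open set, and $\Phi$ is linear. Subtracting the
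corresponding combination of the densities in (\ref{NHP}) leaves an expression
with zero mean for all small fields. Its variational derivative vanishes, so it is
a divergence \cite[Theorem 4.7]{Olv}. We conclude:

\smallskip
{\it Up to constants and divergences, the local conserved densities of
(\ref{kmn}), of all orders, are the linear combinations of $|q|^2$, $|q_x|^2$ and
$\im(q^*q_y)+|q|^4$.}
\smallskip

The quadratic parts of the densities of $C_1$, $C_3$ and $C_4$ in \cite{KM} have
symbols $-2\xi$, $2\xi\eta$ and $\xi^2\eta+\eta^2$. None of these lies in
$\mathcal V$, so they are not conserved without the constraint. The density of
$C_2$ survives, and splits into the densities of $H$ and $P$.

\subsection{Lax pairs without constraint}

Let $(s,r)$ stand for $(x,y)$ or $(y,x)$, and consider a linear system
\begin{equation}\label{lax}
\Psi_s=U\Psi,\qquad \Psi_t=\zeta\Psi_r+V\Psi .
\end{equation}
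Here $\zeta\in\mathbb C$, and $U,V$ are square matrices of any size whose entries
are local expressions. All three may depend on a spectral parameter, which we fix.
The pair of \cite{KM} has this form with $s=y$ and $\zeta=0$. Pairs of the
Zakharov--Strachan form have $s=x$ and $\zeta$ proportional to the spectral
parameter.

Suppose that the compatibility condition $U_t-\zeta U_r-V_s+[U,V]=0$ follows from
(\ref{fam}) alone. Let $\mathcal M(r)$ be the monodromy matrix of the first
equation over one period in $s$. Then
$\mathcal M_t-\zeta\mathcal M_r=[V|_{s=0},\mathcal M]$. For a positive integer $p$,
the Fourier coefficients $m_j$ of $\operatorname{tr}\mathcal M(r)^p$ therefore
satisfy $\dot m_j=ij\zeta m_j$. They are analytic functionals near zero in a
Sobolev space of high enough order.

By the theorem each $m_j$ is a function of $\bC$, and hence is translation
invariant. A translation in $r$ multiplies $m_j$ by a phase, so $m_j=0$ for
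$j\ne0$. Thus $\operatorname{tr}\mathcal M(r)^p=\Phi(\bC)$ for every $r$. For fields
supported away from the line $r=0$, the matrix $\mathcal M(0)$ is the same as for
$q=0$. So $\Phi$ is constant on an open set, and hence constant. We conclude:

\smallskip
{\it If (\ref{lax}) is compatible by virtue of (\ref{kmn}) alone, then near $q=0$
the spectrum of its monodromy matrix does not depend on $q$.}
\smallskip

If $U$ is polynomial in the field and its derivatives, this extends to all smooth
periodic $q$ by analytic continuation. The reduction of constraints begun in
\cite{KM} therefore cannot be completed with a pair (\ref{lax}) whose spectrum
carries information about the field. For a Lax representation of any other type,
the theorem still says that each conserved spectral invariant analytic at $q=0$ is
a function of $N,H,P$.

\subsection{Higher-order corrections in physical models}

In the ocean and plasma settings \cite{KMN,MJK}, equation (\ref{kmn}) is the
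leading part of an expansion in the amplitude. One may ask whether further terms
could restore the missing charges. Adding differential polynomials of degree four
or more in $q,q^*$ to (\ref{fam}) does not change (\ref{res}). Hence (\ref{lead})
still holds for the lowest part of every formal conserved quantity. In particular,
no such correction gives a conserved quantity that begins like $C_1$, $C_3$ or
$C_4$.

\section{Concluding Remarks}

With its constraint, and for fields decaying along $y$, the 2D NLS equation of
Kundu and Mukherjee reduces to two flows of the 1D NLS hierarchy. Without the
constraint, its analytic conserved quantities on the torus are generated by exactly
three charges. No other member of the family (\ref{fam}) has more, and those with
$\alpha\beta\ne0$ have only two. The known exact solutions remain valid, but they
do not reflect integrability of the full equation.

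The theorem concerns periodic fields and quantities that have a Taylor expansion
at $q=0$. It does not address quantities singular at zero, or nonlocal quantities
on the whole plane. It would be interesting to know whether the a priori bounds
given by $N$ and $H$ lead to global solutions for large data.

\section{Appendix: auxiliary facts}

\noindent{\bf I. Interpolation outside a hypersurface}

Let $f:\mathbb Z^r\to\mathbb C$ and let $Q\ne0$ be a polynomial. Suppose that on
each line parallel to a coordinate axis, $f$ agrees with a polynomial of degree at
most two at the points where $Q\ne0$. Then $f$ agrees with a polynomial outside a
proper closed set.

To see this, choose a grid $G_1\times\dots\times G_r$, with three distinct integers
in each $G_i$, on which $Q$ has no zero. This requires only that finitely many
nonzero polynomials in the $3r$ nodes do not vanish. Substituting grid values for
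any subset of the variables of $Q$ then gives a nonzero polynomial. Take an integer
point at which none of these finitely many polynomials vanishes. Lagrange
interpolation in one variable after another shows that $f$ there equals the
polynomial interpolating $f$ on the grid. In Sec.~4.3, $Q$ is the product of the
polynomials found for the $2m$ coordinate directions.

\medskip
\noindent{\bf II. Independence of the charges and convergence of $\Phi$}

Choose $\xi_0\in\{1,2\}$ with $L(\xi_0,0)^2\ne L(0,0)^2$, and consider
\[
q=z_1+z_2e^{i\xi_0x}+z_3e^{iy}
\]
with real $z_j$, omitting the last term if $\beta\ne0$. On these fields $\bC$ is a
polynomial map of the $z_j^2$ with invertible linear part. So the charges are
independent.

If $I$ is analytic, its restriction to these fields is a convergent series in the
$z_j$. By the formal identity $I=\Phi(\bC)$ it is a series in the $z_j^2$. Composing
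with the local analytic inverse of the map above shows that $\Phi$ converges. Since
$\bC$ is a continuous polynomial map on $H^s$ for $s\ge1$, the functional
$I-\Phi(\bC)$ is analytic near zero. Its Taylor polynomials are continuous and
vanish on trigonometric polynomials. Hence it vanishes.

\medskip
\noindent{\bf III. Values of the charges on localized fields}

Let $\chi\ne0$ be a smooth real function with small support. For
$f=\chi e^{i(\xi x+\eta y)}$ we have
\[
\bC_2(f)=\langle\chi^2\rangle\big(1,\ L(k)^2+{\rm const},\ \eta\big),
\]
with the last entry omitted if $\beta\ne0$. As $k$ varies, these vectors span the
whole space. By translation we obtain functions $f_j$, with disjoint supports in
the given disc, for which the $\bC_2(f_j)$ form a basis. For real $z_j$,
$\bC(\sum z_jf_j)$ is a polynomial map of the $z_j^2$ with invertible linear part.
It maps a small cube of positive values of the $z_j^2$ onto an open set.

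\end{document}
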